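\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,graphicx}
\newcommand{\SP}{\textsc{Stability\-Probability}}
\newcommand{\MH}{\textsc{Matching\-With\-Highest\-Stability\-Probability}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\title{Stable Matching with Random Tie-Breaking\\ and with Few Uncertain Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided stable matching with random linear preferences, in the lottery, compact indifference and joint probability models of Aziz et al. They left open the complexity of computing the stability probability of a matching in the compact indifference model. We prove that this problem is \#P-complete and determine exactly which tie lengths make it so. We also give an FPRAS for all instances, and a deterministic FPTAS when ties have bounded length. Aziz et al.\ showed that a most stable matching can be found in polynomial time if a constant number $k$ of agents are uncertain and all of them are on one side. We remove the one-side hypothesis in the compact indifference model. In the other two models, one uncertain man and one uncertain woman already make the problem NP-hard. In all three models the exponent $O(k)$ is optimal under the Exponential Time Hypothesis.
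\end{abstract}

\section{Introduction}

In the \emph{Stable Marriage problem}, men and women rank each other, and one seeks a matching that no man and woman would jointly abandon. If the rankings are random, for example because ties will be broken by lot, then each matching is stable with some probability. Aziz, Bir\'o, Gaspers, de Haan, Mattei and Rastegari~\cite{ABG} asked how hard it is to compute this probability and to maximize it.\footnote{Statement numbers and open questions from \cite{ABG} refer to its arXiv version.} For random tie-breaking they could compute it when one side of the market is certain. They could maximize it, in each of their models, when one side is certain and the other has a constant number of uncertain agents. We determine what happens when both sides are uncertain.

Later work has considered other forms of uncertainty, such as random pairwise comparisons~\cite{ABF}, a single random error in the input~\cite{MV} and feature-based preferences~\cite{ZY}. Another line of work asks for a matching that is stable in every given profile. Miyazaki and Okamoto~\cite{MO} proved that deciding its existence is NP-complete for two profiles. Gangam et al.~\cite{GMRV} decide it in time $O(n^{k+2})$ when the profiles differ in $k$ agents, on either side. Their algorithm is the closest two-sided result to ours, but it concerns only stability with probability one. Marx and Schlotter~\cite{MS} showed that finding a largest weakly stable matching is W[1]-hard in the number of ties.

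The difficulty with two uncertain sides is that blocking events become dependent in a way that no longer factors over the agents.

\begin{example}
Match $m_i$ to $w_i$ for $i=1,2,3$. Man $m_1$ is indifferent among all three women. For $i=2,3$, woman $w_i$ has $m_1$ and $m_i$ tied in first place. Everybody else strictly prefers their partner to all others. Under random tie-breaking, each of $(m_1,w_2)$ and $(m_1,w_3)$ blocks with probability $1/4$. The matching is stable with probability $7/12$, which exceeds $(3/4)^2$.
\end{example}

\subsection{Uncertainty Models}

We use the three models of \cite{ABG}.
\begin{itemize}
\item \textbf{Lottery Model}: every agent draws a linear order from an explicitly listed distribution, independently of the others.
\item \textbf{Compact Indifference Model}: every agent has a weak order, and all ties are broken independently and uniformly at random.
\item \textbf{Joint Probability Model}: the whole profile is drawn from an explicitly listed distribution.
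\end{itemize}
An agent is \emph{uncertain} if more than one list is possible for that agent.

\subsection{Computational Problems}

Write $p(\mu)$ for the probability that a matching $\mu$ is stable.
\begin{itemize}
\item \SP: given an instance and $\mu$, compute $p(\mu)$.
\item \MH: given an instance, find a \emph{most stable} matching, that is, one that maximizes $p(\mu)$.
\end{itemize}
Our reductions for the second problem show that it is hard to compare $\max_\mu p(\mu)$ with a threshold. In the instances they produce, $p(\mu)$ is computable in polynomial time, so finding a most stable matching is hard as well.

\begin{table}[tb]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{lccc}
\toprule
 & Lottery & Compact Indifference & Joint Probability\\
\midrule
\multicolumn{4}{l}{\SP}\\
\quad exact & \#P-complete \cite{ABG} & \textbf{\#P-complete} (Thm.~\ref{thm:dich}) & in P \cite{ABG}\\
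\quad approximate & no FPRAS unless NP${}={}$RP \cite{ABG} & \textbf{FPRAS} (Thm.~\ref{thm:fpras}) & in P \cite{ABG}\\
\midrule
\multicolumn{4}{l}{\MH, $k$ uncertain agents}\\
\quad one side & $|I|^{O(k)}$ \cite{ABG} & $|I|^{O(k)}$ \cite{ABG} & $|I|^{O(k)}$ \cite{ABG}\\
\quad one side, under ETH & \textbf{no} $|I|^{o(k)}$ (Thm.~\ref{thm:lotW}) & \textbf{no} $|I|^{o(k)}$ (Thm.~\ref{thm:comW}) & \textbf{no} $|I|^{o(k)}$ (Thm.~\ref{thm:jointW})\\
\quad both sides & \textbf{NP-hard for} $k=2$ (Thm.~\ref{thm:lot2}) & $\boldsymbol{|I|^{O(k)}}$ (Thm.~\ref{thm:xp}) & \textbf{NP-hard for} $k=2$ (Thm.~\ref{thm:joint2})\\
\bottomrule
\end{tabular}}
\caption{Known and new results. New entries are in bold, and $|I|$ is the input size.}
\label{tab}
\end{table}

\subsection{Results}

Table~\ref{tab} lists the results. In the compact indifference model, \SP{} is in P if the ties on one side have length at most two, or if all ties have length at most three. For all other bounds on the tie lengths it is \#P-complete. This answers a question of \cite{ABG}. Unlike in the lottery model, the probability can always be approximated: it is a known multiple of the volume of an explicit polytope. For bounded tie lengths the approximation can be made deterministic (Theorem~\ref{thm:fptas}).

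For \MH{} we find the exact scope of \cite[Theorem~2]{ABG}. Fix any numbers of uncertain men and uncertain women. In the compact indifference model the problem is in P. In the other two models it is in P if one of the numbers is zero, by \cite{ABG}, and NP-hard otherwise. Even with one side certain, the problem is W[1]-hard in the number $k$ of uncertain agents. Under the Exponential Time Hypothesis (ETH), the exponent of its running time must be linear in $k$.

\section{Preliminaries}

There are $n$ men and $n$ women, with complete lists unless stated otherwise. The partner of agent $a$ in a matching $\mu$ is $\mu(a)$. Given linear orders, a pair $(m,w)\notin\mu$ \emph{blocks} $\mu$ if each of the two is single or prefers the other to their partner. The matching is \emph{stable} if no pair blocks it. With complete lists only perfect matchings can be stable. Given weak orders, a perfect matching is \emph{weakly stable} if no two agents strictly prefer each other to their partners. The \emph{length} of a tie is the number of agents in it. We write lists from best to worst.

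An \emph{FPRAS} returns, with probability at least $3/4$, a value within a factor $1\pm\varepsilon$ of the answer, in time polynomial in $|I|$ and $1/\varepsilon$. An \emph{FPTAS} does so deterministically. \#P-hardness is meant under polynomial-time Turing reductions.

Deciding whether a graph $G$ has a $k$-clique is W[1]-hard~\cite{DF}. Under ETH it cannot be done in time $g(k)|G|^{o(k)}$ for any computable $g$~\cite{CHKX}. We call \MH{} \emph{clique-hard} on a class of instances if the $k$-clique problem reduces to it in polynomial time with $k$ uncertain agents. It then inherits both lower bounds.

\section{General Results}

This section gives two constructions, each of which serves two models.

\subsection{Incomplete Lists}

Our reductions for \MH{} use incomplete lists. Acceptability is always mutual and is the same in all realizations. Such an instance is completed by adding agents to the shorter side and appending the missing candidates to each list in order of their indices. This preserves $\max_\mu p(\mu)$ \cite[Proposition~2]{ABG}, and it preserves the set of uncertain agents. Deleting the unacceptable pairs from a matching of the completed instance gives a matching of the original one that is at least as likely to be stable.

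\subsection{A Construction with Two Uncertain Agents}

Let $J$ be a finite set. The men are $m^*$, $m^\circ$ and $a_j,b_j$ for $j\in J$. The women are $w^*$, $w^\circ$ and $y_j,z_j$ for $j\in J$. For $S,T\subseteq J$, let $P(S,T)$ be the following profile, where sets are listed in a fixed order:
\begin{align*}
a_j&:\ y_j,\ w^*,\ z_j & y_j&:\ b_j,\ m^*,\ a_j\\
b_j&:\ z_j,\ y_j & z_j&:\ a_j,\ b_j\\
m^\circ&:\ w^* & w^\circ&:\ m^*\\
m^*&:\ \{y_j\}_{j\in S},\ w^\circ,\ \{y_j\}_{j\notin S} & w^*&:\ \{a_j\}_{j\in T},\ m^\circ,\ \{a_j\}_{j\notin T}.
\end{align*}
For $X\subseteq J$, the matching $\mu_X$ consists of $(m^*,w^\circ)$ and $(m^\circ,w^*)$, the pairs $(a_j,z_j),(b_j,y_j)$ for $j\in X$, and the pairs $(a_j,y_j),(b_j,z_j)$ for $j\notin X$.

\begin{lemma}\label{lem:switch}
(i) $\mu_X$ is stable in $P(S,T)$ if and only if $S\subseteq X$ and $T\cap X=\emptyset$.
(ii) If $\mu$ is stable in $P(S,T)$ and is not of the form $\mu_X$, then $(m^*,y_j)\in\mu$ for some $j\in S\cap T$.
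\end{lemma}
\begin{proof}
(i) For $j\in X$, the women $y_j,z_j$ have their first choices. The only possible blocking pair involving an agent of index $j$ is $(a_j,w^*)$, and it blocks exactly when $j\in T$. For $j\notin X$, the men $a_j,b_j$ have their first choices. The only possible blocking pair is $(m^*,y_j)$, and it blocks exactly when $j\in S$.

(ii) Each of $a_j,b_j,y_j,z_j$ is somebody's first choice, so all four are matched in $\mu$. If $(b_j,y_j)\in\mu$, then $(a_j,z_j)\in\mu$. Otherwise $(b_j,z_j)\in\mu$, and $\mu$ contains either $(a_j,y_j)$ or both $(a_j,w^*)$ and $(m^*,y_j)$. In the last case $w^\circ$ and $m^\circ$ are single, so stability forces $j\in S\cap T$. If this case occurs for no $j$, then stability forces $(m^*,w^\circ),(m^\circ,w^*)\in\mu$, and $\mu$ has the form $\mu_X$. \qed
\end{proof}

\subsection{A Construction with One Uncertain Side}\label{sec:select}

Let $G=(V,E)$ be a simple graph and let $k\ge2$. By adding isolated vertices we may assume $|V|>k^4$. There are $k$ men $u_1,\dots,u_k$, called \emph{selectors}, and a woman $w_v$ for each $v\in V$. For each edge $e=\{v,v'\}$ there are men $a_e,b_e$ and women $y_e,z_e$. The lists are
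\begin{align*}
a_e&:\ y_e,\ w_v,\ w_{v'},\ z_e & y_e&:\ b_e,\ u_1,\dots,u_k,\ a_e\\
b_e&:\ z_e,\ y_e & z_e&:\ a_e,\ b_e\\
&& w_v&:\ u_1,\dots,u_k,\ \{a_e\}_{e\ni v}.
\end{align*}
The $N=|V|+|E|$ women $w_v$ and $y_e$ are the \emph{targets}. The selectors' lists will depend on the model. They contain all targets, and possibly further women who accept only selectors.

An edge $e$ is \emph{flipped} in $\mu$ if $(b_e,y_e)\in\mu$, and $f(\mu)$ is the number of flipped edges. A target is \emph{safe} for $u_i$ if she has a partner whom she prefers to $u_i$.

\begin{lemma}\label{lem:select}
(i) If $\mu$ is stable for some lists of the selectors, then $f(\mu)\le\binom k2$, and equality implies that $G$ has a $k$-clique.
(ii) If $G$ has a $k$-clique, then some $\mu$ with $f(\mu)=\binom k2$ matches all selectors to targets and has no blocking pair without a selector.
(iii) At most $f(\mu)+i-1$ targets are safe for $u_i$, with equality if all selectors are matched to targets.
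\end{lemma}
\begin{proof}
(i) As before, $a_e,b_e,y_e,z_e$ are all matched. Suppose that $a_e$ is matched to some $w_v$. Then $z_e$ is matched to $b_e$, so $y_e$ is matched to a selector. Hence each matched $w_v$ can be charged to a different selector, and at most $k$ of these women are matched. If $e=\{v,v'\}$ is flipped, then $(a_e,z_e)\in\mu$. So $w_v$ and $w_{v'}$ are both matched, since otherwise one of them would block with $a_e$. Thus all flipped edges lie within a set of at most $k$ vertices.

(ii) Match the selectors to the women of the clique. Use $(a_e,z_e),(b_e,y_e)$ for the edges of the clique, and $(a_e,y_e),(b_e,z_e)$ for the other edges. For a clique edge, every woman on the lists of $a_e$ and $b_e$ has a selector $u_i$ whom she prefers to $a_e$, or has her first choice. For any other edge, both men have their first choices.

(iii) The safe targets are the $y_e$ with $e$ flipped and the targets matched to $u_1,\dots,u_{i-1}$. \qed
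\end{proof}

\section{Lottery Model}

We first show that the one-side hypothesis of \cite[Theorem~2]{ABG} cannot be weakened in this model.

\begin{theorem}\label{thm:lot2}
In the lottery model, \MH{} is NP-hard even if only one man and one woman are uncertain.
\end{theorem}
\begin{proof}
Given a bipartite graph $(A,B,E)$ with $E\neq\emptyset$, it is NP-hard to compute the largest value $c$ of $|A'||B'|$ over all $A'\subseteq A$ and $B'\subseteq B$ with $A'\times B'\subseteq E$~\cite{Pee}. Let $J=(A\times B)\setminus E$. For $\alpha\in A$ and $\beta\in B$, let $S_\alpha$ and $T_\beta$ be the sets of pairs in $J$ that contain $\alpha$ and $\beta$, respectively. Man $m^*$ draws $\alpha$ uniformly, woman $w^*$ independently draws $\beta$ uniformly, and the profile is $P(S_\alpha,T_\beta)$.

For $X\subseteq J$ put $A_X=\{\alpha:S_\alpha\subseteq X\}$ and $B_X=\{\beta:T_\beta\cap X=\emptyset\}$. Lemma~\ref{lem:switch}(i) gives
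\[p(\mu_X)=\frac{|A_X||B_X|}{|A||B|}.\]
We have $A_X\times B_X\subseteq E$, since a non-edge in this product would lie both in $X$ and outside $X$. Conversely, if $A'\times B'\subseteq E$, then $X=\bigcup_{\alpha\in A'}S_\alpha$ satisfies $A'\subseteq A_X$ and $B'\subseteq B_X$. By Lemma~\ref{lem:switch}(ii), any other matching is stable for at most one draw $(\alpha,\beta)$, namely the index of the partner of $m^*$. As $c\ge1$, we get $\max_\mu p(\mu)=c/(|A||B|)$. \qed
\end{proof}

\begin{theorem}\label{thm:lotW}
In the lottery model, \MH{} is clique-hard even if all women are certain.
\end{theorem}
\begin{proof}
Use the construction of Section~\ref{sec:select}, adding for each $i$ a woman $r_i$ who accepts only $u_i$. Selector $u_i$ draws one of the $N(N-1)$ ordered pairs of distinct targets uniformly. He lists these two, then $r_i$, then the other targets.

Let $p(\mu)>0$. Every $u_i$ is matched, as otherwise he blocks with $r_i$. By Lemma~\ref{lem:select}, the number $t_i$ of targets that are safe for $u_i$ satisfies $t_i\le f(\mu)+i-1<k^2$. We count the draws for which $u_i$ is in no blocking pair. If his partner is a target, she must come first, or come second after a safe target. This gives $N-1+t_i$ draws. If his partner is $r_i$, both drawn targets must be safe. This gives $t_i(t_i-1)<N-1$ draws. The selectors are independent, so
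\[p(\mu)\le\prod_{i=1}^k\frac{N-2+f(\mu)+i}{N(N-1)}.\]
The right side is strictly increasing in $f(\mu)$, and equality holds for the matching of Lemma~\ref{lem:select}(ii). So $\max_\mu p(\mu)$ reaches the value of the right side at $f(\mu)=\binom k2$ if and only if $G$ has a $k$-clique. \qed
\end{proof}

\section{Compact Indifference Model}

The results of this section rest on an integral formula. When every agent is completely indifferent it is due to Knuth~\cite{Knu}, and we derive it in the manner of Pittel~\cite{Pit}.

A matching that is not weakly stable has $p(\mu)=0$, so let $\mu$ be weakly stable. Let $T_a$ be the set of agents other than $\mu(a)$ that are tied with $\mu(a)$ in the list of $a$. Let $H$ be the bipartite graph on the agents whose edges are the pairs $mw$ with $w\in T_m$ and $m\in T_w$. Let $d_a$ be the number of $b\in T_a$ who strictly prefer $a$ to $\mu(b)$. Note that $\deg_H(a)+d_a\le|T_a|$.

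\begin{lemma}\label{lem:int}
If $\mu$ is weakly stable, then $p(\mu)$ equals
\[Z(H,d):=\int_{[0,1]^{V(H)}}\ \prod_{mw\in E(H)}(1-x_mx_w)\prod_{a\in V(H)}(1-x_a)^{d_a}\,dx.\]
\end{lemma}
\begin{proof}
Let each agent give each candidate an independent uniform label in $[0,1]$, and break ties in favour of smaller labels. Condition on the labels $x_a$ that the agents $a$ give to their partners. An edge $mw$ of $H$ now blocks with probability $x_mx_w$, and a pair counted by $d_a$ blocks with probability $x_a$. No other pair can block. These events depend on disjoint sets of labels, so they are independent. \qed
\end{proof}

For hardness we use a special case of a dichotomy of Kowalczyk and Cai \cite[Theorem~1.1]{KC}. Fix algebraic numbers $\alpha,\beta$ with $\alpha\beta\notin\{-1,0,1\}$, and let $g(0,0)=\alpha$, $g(0,1)=g(1,0)=1$ and $g(1,1)=\beta$. Then it is \#P-hard to compute
\[\mathrm{Hol}_{\alpha,\beta}(G)=\sum_{\sigma:V\to\{0,1\}}\ \prod_{uv\in E}g(\sigma(u),\sigma(v))\]
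for 3-regular multigraphs $G=(V,E)$.

\begin{theorem}\label{thm:dich}
In the compact indifference model, let the men's ties have length at most $\ell_M$ and the women's ties length at most $\ell_W$. If $\min(\ell_M,\ell_W)\le2$ or $\ell_M=\ell_W=3$, then \SP{} is in P. Otherwise it is \#P-complete, even if each agent has at most one tie, placed at the top of the list.
\end{theorem}
\begin{proof}
In the first two cases, every component of $H$ is a star, a path or a cycle. Integrate out the variables one at a time, always taking a leaf. On a cycle, keep one variable to the end and treat the rest as a path. Every intermediate polynomial has at most three variables, degree at most $n$ in each, and coefficients of polynomial bit length. So $Z(H,d)$ is computable in polynomial time.

In general, $p(\mu)$ is a \#P function divided by the number of tie-breakings. By symmetry it remains to prove hardness for $\ell_M=3$ and $\ell_W=4$.

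\emph{Realizing a graph.} Take any simple bipartite graph $H$ whose men have degree at most two and whose women have degree at most three. Give each vertex $a$ a new partner $\mu(a)$, who has a strict list with $a$ first. The list of $a$ starts with a tie formed by $\mu(a)$ and the neighbours of $a$, and is strict afterwards. The ties have the permitted lengths, and $p(\mu)=Z(H,0)$.

\emph{Stretching the edges.} Let $G=(V,E)$ be a 3-regular multigraph, possibly with loops, and let $m=|E|$. Let $H_j$ arise from $G$ by replacing each edge with a path of $2j$ edges. For $j\ge2$ this is a graph of the kind just realized, with the vertices of $G$ among the women. Put
\[\xi(x)=\begin{pmatrix}1\\x\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\int_0^1\xi(x)\xi(x)^{\top}dx=\begin{pmatrix}1&1/2\\1/2&1/3\end{pmatrix}.\]
Since $1-xy=\xi(x)^\top D\,\xi(y)$, integrating out the interior of a path leaves the factor $K_j(x,y)=\xi(x)^\top(DQ)^{2j-1}D\,\xi(y)$. For $j\ge1$ define
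\[Z_j=\int_{[0,1]^V}\prod_{uv\in E}K_j(x_u,x_v)\,dx,\]
so that $Z_j=Z(H_j,0)$ for $j\ge2$.

We recover $Z_1$ by the standard interpolation method (see \cite{Vad}). The eigenvalues of $DQ$ are $\lambda_\pm=(2\pm\sqrt7)/6$. Hence $K_j=\lambda_+^{2j}K_++\lambda_-^{2j}K_-$, with polynomials $K_\pm$ that do not depend on $j$. Therefore
\[Z_j=\sum_{i=0}^m c_i\bigl(\lambda_+^{2i}\lambda_-^{2(m-i)}\bigr)^j\qquad(j\ge1),\]
with $c_i$ independent of $j$. The $m+1$ bases are distinct and nonzero. Given $Z_2,\dots,Z_{m+2}$, we solve a Vandermonde system over $\mathbb Q(\sqrt7)$ for the $c_i$ and obtain $Z_1$.

\emph{Passing to two spins.} We have $K_1(x,y)=1-\frac{x+y}2+\frac{xy}3$, so the integrand of $Z_1$ has degree at most three in each variable. The integral of a cubic over $[0,1]$ is the average of its values at $\theta_\pm=\frac12\pm\frac1{2\sqrt3}$. Direct computation gives
\[K_1(\theta_+,\theta_-)=\frac{10}{18},\qquad K_1(\theta_\pm,\theta_\pm)=\frac{11\mp2\sqrt3}{18}.\]
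Thus $Z_1=2^{-|V|}(5/9)^m\,\mathrm{Hol}_{\alpha,\beta}(G)$ with $\alpha,\beta=(11\pm2\sqrt3)/10$. As $\alpha\beta=109/100$, computing $Z_1$ is \#P-hard. \qed
\end{proof}

The substitution $x_a=e^{-s_a}$ makes the integrand of Lemma~\ref{lem:int} log-concave. This suggests the next theorem, which we prove by expressing $p(\mu)$ as a volume.

\begin{theorem}\label{thm:fpras}
In the compact indifference model, \SP{} has an FPRAS.
\end{theorem}
\begin{proof}
If $\mu$ is not weakly stable, return $0$. Otherwise take a variable $s_a$ for each agent, a variable $t_{mw}$ for each edge of $H$, and variables $t_{a,1},\dots,t_{a,d_a}$ for each agent. Let $N\le n^2+2n$ be their number. Let $C\subseteq\mathbb R_{\ge0}^N$ be the cone defined by
\[t_{mw}\le s_m+s_w\quad\text{and}\quad t_{a,i}\le s_a.\]
Let all $N$ variables be independent exponentials of mean one. Then the $x_a=e^{-s_a}$ are independent and uniform on $[0,1]$. Given these, the inequalities hold independently, with probabilities $1-x_mx_w$ and $1-x_a$. So the random point lies in $C$ with probability $Z(H,d)$.

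Let $P$ be the polytope of points in $C$ with coordinate sum at most one. The points of $C$ with coordinate sum at most $r$ form a set of volume $r^N\vol(P)$. Hence
\[p(\mu)=\int_0^\infty e^{-r}Nr^{N-1}\vol(P)\,dr=N!\,\vol(P).\]
Consider the point with all $s$-coordinates $1/(2N)$ and all $t$-coordinates $1/(4N)$. The polytope $P$ contains the ball of radius $1/(8N)$ around it and lies in the ball of radius $2$ around it. Dyer, Frieze and Kannan~\cite{DFK} give an FPRAS for the volume of a convex body specified by a membership test and two such balls. Applying it to $P$ proves the theorem. \qed
\end{proof}

For bounded ties we can dispense with randomness. We first bound the total correlation of one variable with all others.

Give each man the sign $\eta_u=1$ and each woman the sign $\eta_u=-1$. Order the points $x$ by comparing all the values $\eta_ux_u$. For $x\le x'$ and $y\le y'$ we have
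\[(1-xy')(1-x'y)-(1-xy)(1-x'y')=(x'-x)(y'-y)\ge0.\]
So any weight function formed from the factors $1-x_mx_w$ and nonnegative one-variable factors is log-supermodular in this order. By the FKG inequality~\cite{FKG,KR}, increasing functions are then nonnegatively correlated. This holds both on $[0,1]$ and on a finite grid.

\begin{lemma}\label{lem:cov}
Let $H$ be bipartite with maximum degree at most $\Delta$. For each vertex $u$ let $g_u(y)=\prod_j(1-c_{uj}y)$, with all $c_{uj}\in[0,1]$. Let $x\in[0,1]^{V(H)}$ have density $\rho$ proportional to $\prod_{mw\in E(H)}(1-x_mx_w)\prod_ug_u(x_u)$. Then $\sum_u|\Cov(x_v,x_u)|\le2^\Delta$ for every vertex $v$.
\end{lemma}
\begin{proof}
Put $F=\eta_v(x_v-\Ex x_v)$ and $\varphi_u(y)=\eta_u\Ex[F\mid x_u=y]$ for $y<1$. Let $\varphi_u(1)$ be the limit at $1$. The function $\varphi_u$ is nondecreasing. For $u=v$ this is clear. For $u\ne v$, raising $x_u$ from $y$ to $y'$ reweights the other variables by $\prod_{w\sim u}(1-y'x_w)/(1-yx_w)$. This factor decreases in each $x_w$, so the claim follows from FKG. Also $\Ex\varphi_u(x_u)=0$. Hence
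\[\kappa_u:=|\Cov(x_v,x_u)|=\Ex[\varphi_u(x_u)x_u]\le\varphi_u(1).\]
Let $h_u(y)=-yg_u'(y)/g_u(y)=\sum_jc_{uj}y/(1-c_{uj}y)$ and $\gamma_u=\sum_jc_{uj}$. Since $h_u(y)-\gamma_uy$ is nondecreasing, $\Ex[\varphi_u(x_u)h_u(x_u)]\ge\gamma_u\kappa_u$.

The operator $\sum_u\eta_ux_u\partial_u$ annihilates every factor $1-x_mx_w$. (What follows is a Ward identity for this scaling symmetry.) Therefore
\[\sum_u\eta_u\partial_u(x_uF\rho)=\Bigl(x_v+F\sum_u\eta_u-F\sum_u\eta_uh_u(x_u)\Bigr)\rho.\]
Integrate over the cube, and let $\pi_u$ be the marginal density of $x_u$. As $\Ex F=0$, we obtain
\begin{equation}\label{eq:ward}
\Ex x_v=\sum_u\Bigl(\pi_u(1)\varphi_u(1)+\Ex[\varphi_u(x_u)h_u(x_u)]\Bigr)\ge\sum_u(\pi_u(1)+\gamma_u)\kappa_u.
\end{equation}
The density $\rho$ is nonincreasing in each coordinate, so $\Ex x_w\le1/2$ for all $w$. Given the other variables, the density of $x_u$ at $1$ is at least $g_u(1)\prod_{w\sim u}(1-x_w)$. All neighbours of $u$ are on one side, so FKG yields
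\[\pi_u(1)\ge g_u(1)\prod_{w\sim u}(1-\Ex x_w)\ge2^{-\Delta}g_u(1)\ge2^{-\Delta}(1-\gamma_u).\]
Thus $\pi_u(1)+\gamma_u\ge2^{-\Delta}$, and \eqref{eq:ward} gives the result. \qed
\end{proof}

We combine this with an algorithm of Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ}. Fix a finite set of spins, nonnegative vertex and symmetric edge weights, a degree bound and a constant $C$. Suppose that the resulting spin system on a given graph has two properties.
\begin{itemize}
\item It is \emph{permissive}: after any pinning of vertices, some assignment to the free vertices has positive conditional weight.
\item It is \emph{$C$-coupling independent}: for any two pinnings of the same set that differ at one vertex, the conditional distributions have a coupling of expected Hamming distance at most $C$.
\end{itemize}
Then their algorithm estimates the marginal probabilities of a vertex, under any feasible pinning, within a factor $1\pm\varepsilon$. It is deterministic and runs in time polynomial in the size of the graph and $1/\varepsilon$. This is the marginal estimator from which they derive their main theorem. The marginal lower bound it needs follows from permissiveness, as they observe.

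\begin{theorem}\label{thm:fptas}
In the compact indifference model, \SP{} has an FPTAS for every fixed bound on the length of ties.
\end{theorem}
\begin{proof}
Let $\Delta\ge3$ bound the tie lengths, and assume that $\mu$ is weakly stable. The point $\int_0^1(y,\dots,y^{\Delta+2})\,dy$ is interior to the convex hull of the curve $(y,\dots,y^{\Delta+2})$, $0\le y\le1$. For some $q=q(\Delta)$ it is therefore interior to the convex hull of the points of the curve with $y\in Y=\{0,1/q,\dots,1\}$. So there are positive rational weights $\omega_y$ with $\sum_{y\in Y}\omega_yh(y)=\int_0^1h$ for all polynomials $h$ of degree at most $\Delta+2$.

Attach $d_a$ new leaves to each vertex $a$ of $H$. The resulting graph is bipartite and has maximum degree at most $\Delta$. Consider on it the system with spins $Y$, vertex weights $\omega_y$ and edge weights $1-yy'$. It is permissive, because all free vertices can take the spin $0$.

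Under any pinning, the distribution of the free vertices is the grid version of a density from Lemma~\ref{lem:cov}, in which the $c_{uj}$ are the spins of pinned neighbours. By the choice of $\omega$, the two versions have the same means and covariances. Suppose that we change the spin of one pinned vertex from $0$ to $c$. This multiplies the weight by $1-cx_w$ for each of its at most $\Delta$ free neighbours $w$. Introduce these factors one at a time. Each step changes $\Ex x_u$ by
\[-\frac{c\,\Cov(x_u,x_w)}{1-c\,\Ex x_w}.\]
Since $\Ex x_w\le1/2$, Lemma~\ref{lem:cov} bounds the sum of the absolute changes by $2^{\Delta+1}$.

The factor $1-cx_w$ is monotone, so by FKG the distributions before and after the step are stochastically ordered. In a monotone coupling each coordinate moves in only one direction, and it moves by at least $1/q$ if it moves at all. The expected Hamming distance is thus at most $q2^{\Delta+1}$. Any two spins can be compared by passing through $0$, so the system is $C$-coupling independent with $C=1+\Delta q2^{\Delta+2}$.

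Now pin all new leaves to $1$. The total conditional weight is $Z(H,d)$, again by the choice of $\omega$. The all-zero assignment to $H$ therefore has probability $\omega_0^{2n}/Z(H,d)$. This probability is a product of $2n$ positive conditional marginals. Estimating each within a factor $1\pm\varepsilon/(8n)$ gives $Z(H,d)$ within a factor $1\pm\varepsilon$, for $\varepsilon<1$. \qed
\end{proof}

We turn to most stable matchings. As in \cite{ABG,GMRV}, we begin by guessing the partners of the uncertain agents. If only men are uncertain, the best way to complete the guess is the one most favourable to the women. If both sides are uncertain, their interests conflict. We use instead the fact that $Z(H,d)$ is convex in $d$, together with the projection method for convex maximization of Berstein and Onn~\cite{BO}.

\begin{theorem}\label{thm:xp}
In the compact indifference model with $k\ge1$ uncertain agents, on either or both sides, \MH{} can be solved in time $n^{O(k)}$.
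\end{theorem}
\begin{proof}
Let $U$ be the set of uncertain agents. Enumerate the at most $n^k$ matchings $\mu_0$ that cover $U$ and in which every pair meets $U$. Discard $\mu_0$ if two agents covered by it strictly prefer each other to their partners. Let $R$ be the set of uncovered agents, all of whom have strict lists.

For a perfect matching $\mu_1$ of $R$, the union $\mu_0\cup\mu_1$ is weakly stable if and only if both of the following hold:
\begin{enumerate}
\item $\mu_1$ is stable in the instance restricted to $R$;
\item $\mu_1$ contains no pair $\{b,c\}$ for which some $a\notin R$ strictly prefers $b$ to $\mu_0(a)$ while $b$ prefers $a$ to $c$.
\end{enumerate}
The convex hull of the incidence vectors $z$ of the stable matchings of a strict instance has an explicit description by $O(n^2)$ linear constraints~\cite{VV}. Condition~2 sets some coordinates to zero, so it defines a face $\mathcal Q$ of this polytope. The vertices of $\mathcal Q$ are exactly the admissible $\mu_1$. Discard $\mu_0$ if $\mathcal Q$ is empty.

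Every edge of $H$ lies within $U$, so $H$ depends only on $\mu_0$. We have $d_a=0$ for $a\notin U$. For $a\in U$,
\[d_a(z)=d_a^0+\sum_{b\in T_a\cap R}\ \sum_{c\in R:\ a\succ_b c}z_{bc},\]
where $d_a^0$ is the contribution of $T_a\setminus R$ and depends only on $\mu_0$. So $d$ is an affine map from $\mathcal Q$ to $\mathbb R^U$ that sends vertices into $\{0,\dots,n-1\}^U$. The function $\delta\mapsto Z(H,\delta)$ is convex on $\mathbb R_{\ge0}^U$, since it is a nonnegative mixture of exponentials of linear functions of $\delta$.

For each $\delta\in\{0,\dots,n-1\}^U$, test by linear programming whether $\delta\in d(\mathcal Q)$. If so, compute $Z(H,\delta)$. To do this, expand the product over $E(H)$ into at most $n^k$ monomials and use $\int_0^1x^i(1-x)^jdx=i!\,j!/(i+j+1)!$. Among the points of largest value, let $\delta^*$ be the lexicographically largest. Then $Z(H,\delta^*)\ge p(\mu_0\cup\mu_1)$ for every admissible $\mu_1$.

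It remains to attain this value with a matching. Write $\delta^*$ as a convex combination, with positive coefficients, of vertices of $d(\mathcal Q)$. These vertices are among the points tested. By convexity they all have the largest value, so none is lexicographically larger than $\delta^*$. Their combination equals $\delta^*$, so they all equal $\delta^*$. Thus $\delta^*$ is a vertex of $d(\mathcal Q)$, and $\{z\in\mathcal Q:d(z)=\delta^*\}$ is a face of $\mathcal Q$. Linear programming finds a vertex of this face, which is an admissible $\mu_1$ with $p(\mu_0\cup\mu_1)=Z(H,\delta^*)$. We output the best matching found over all $\mu_0$. \qed
\end{proof}

\begin{theorem}\label{thm:comW}
In the compact indifference model, \MH{} is clique-hard even if all women are certain.
\end{theorem}
\begin{proof}
Use the construction of Section~\ref{sec:select}, with every selector indifferent among the $N$ targets. Let $p(\mu)>0$. At least $N-|E|-k+1>0$ targets are not safe for $u_i$, so every selector is matched. By Lemma~\ref{lem:select}(iii), exactly $N-f(\mu)-i+1$ targets are then not safe for $u_i$, counting his partner. He is in no blocking pair exactly when his partner comes first among them. Hence
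\[p(\mu)=\prod_{i=1}^k\frac1{N-f(\mu)-i+1}.\]
The same formula holds for the matching of Lemma~\ref{lem:select}(ii). It is strictly increasing in $f(\mu)$, so $\max_\mu p(\mu)$ reaches its value at $f(\mu)=\binom k2$ if and only if $G$ has a $k$-clique. \qed
\end{proof}

\section{Joint Probability Model}

If there are $L$ profiles, a stable matching of the most likely profile has stability probability at least $1/L$. It is therefore within a factor $L$ of the optimum. With just two uncertain agents, this is essentially the best possible guarantee.

\begin{theorem}\label{thm:joint2}
In the joint probability model with $L$ profiles, for every $\varepsilon>0$ it is NP-hard to approximate \MH{} within a factor $L^{1-\varepsilon}$, even if only one man and one woman are uncertain.
\end{theorem}
\begin{proof}
It is NP-hard to approximate the independence number of a graph $G=(V,E)$ within a factor $|V|^{1-\varepsilon}$~\cite{Zuc}. Orient the edges arbitrarily and take $J=E$. Let $S_v$ and $T_v$ be the sets of edges leaving and entering $v$. Draw $v\in V$ uniformly and use the profile $P(S_v,T_v)$. Then $L\le|V|$.

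Since $S_v\cap T_v=\emptyset$, Lemma~\ref{lem:switch}(ii) shows that only the matchings $\mu_X$ have positive stability probability. By Lemma~\ref{lem:switch}(i), the vertices in whose profiles $\mu_X$ is stable form an independent set: an edge between two of them would lie both in $X$ and outside $X$. Conversely, if $A$ is independent and $X=\bigcup_{v\in A}S_v$, then $\mu_X$ is stable in the profile of every $v\in A$. So $|V|\max_\mu p(\mu)$ is the independence number, and every matching $\mu$ yields an independent set of size $|V|p(\mu)$. \qed
\end{proof}

\begin{theorem}\label{thm:jointW}
In the joint probability model, \MH{} is clique-hard even if all women are certain.
\end{theorem}
\begin{proof}
Let $G$ have vertex set $\{0,\dots,N-1\}$ and at least one edge, and let $k\ge2$. For each $i\le k$ create a block of men $a_{i,j}$ and women $w_{i,j}$, with $j$ taken modulo $N$. Their default lists are
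\[a_{i,j}:\ w_{i,j},\,w_{i,j+1},\dots,w_{i,j-1}\qquad\qquad w_{i,j}:\ a_{i,j+1},\,a_{i,j+2},\dots,a_{i,j}.\]
Add a woman $r_i$ who accepts only $a_{i,0}$ and is last on his default list. The \emph{$t$-list} of $a_{i,0}$ starts with $w_{i,t},r_i$ and continues with the other women of the block.

For $0\le t<N$, let $\mu_{i,t}$ match $a_{i,j}$ to $w_{i,j+t}$ for all $j$. It is stable for the default lists, because the men rank these pairs by increasing $t$ and the women by decreasing $t$. It stays stable when $a_{i,0}$ uses his $t$-list, as he then has his first choice. All stable matchings of a profile match the same agents~\cite{GS}. So under the $t$-list $r_i$ is single in every stable matching, which forces $a_{i,0}$ to be matched to $w_{i,t}$.

Create one profile for each $i<i'$ and each ordered pair $(t,t')$ of adjacent vertices. In it, $a_{i,0}$ uses his $t$-list, $a_{i',0}$ uses his $t'$-list, and all other lists are the defaults. Give these $L$ profiles equal probability. Only the $k$ men $a_{i,0}$ are uncertain.

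For each $i<i'$, a matching is stable in at most one of the corresponding profiles. If it is stable in one, then the partners of $a_{i,0}$ and $a_{i',0}$ index adjacent vertices. So $p(\mu)\le\binom k2/L$, and equality requires a $k$-clique. A clique $t_1,\dots,t_k$ gives equality for $\mu=\bigcup_i\mu_{i,t_i}$. \qed
\end{proof}

\section{Future work}

The exponent in Theorem~\ref{thm:fptas} depends on the tie length, and we do not know whether the FPRAS of Theorem~\ref{thm:fpras} can be derandomized for unbounded ties. Theorem~\ref{thm:joint2} determines how well a most stable matching can be approximated with few uncertain agents in the joint probability model. The same question for the lottery model remains to be settled. It would also be useful to know which non-uniform ways of breaking ties still admit an FPRAS.

\end{document}
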